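\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\def\GM{{\mathbf G}_m}
\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\bu{{\mathbf u}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\pr{{\rm pr}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\numberwithin{equation}{subsection}

\begin{document}

\title[Iterated vanishing cycles and blowing up]{Iterated vanishing cycles,
blowing up, and a short proof of the motivic Steenbrink formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

We begin with the question behind Steenbrink's conjecture. Suppose that a
function $f$ on a smooth complex variety has a one-dimensional singular locus
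near a point of $f^{-1}(0)$, and let $g$ be a generic linear form at that point.
Adding a high power $g^N$ to $f$ makes the singularity isolated, and one asks how
the vanishing cohomology changes. Iomdin \cite{iomdin} gave the answer for the
Euler characteristic, and Siersma \cite{siersma} for the zeta function of the
monodromy. Steenbrink \cite{stconj} conjectured the answer for the Hodge
spectrum. His formula was established, by means of mixed Hodge modules, by
M.~Saito \cite{saito} and again by N\'emethi and Steenbrink \cite{ns}.

Guibert, Loeser and Merle lifted the formula to an identity between virtual
varieties. Their main theorem \cite[Theorem 5.7]{glm} concerns arbitrary
functions $f$ and $g$ on a smooth variety in characteristic zero. It says that
\[
\cS^\phi_f-\cS^\phi_{f+g^N}=\Psi_\Sigma\bigl(\cS_{g^N}(\cS^\phi_f)\bigr)
\]
over the common zero locus of $f$ and $g$, as soon as $N$ exceeds an explicit
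bound $\gamma((f),(g))$. Here $\cS$ and $\cS^\phi$ stand for motivic nearby and
vanishing cycles, and $\Psi_\Sigma$ is a convolution operator. The proof in
\cite{glm} consists of two long computations on arc spaces. The first
\cite[\S 4]{glm} finds the iterated cycles from zeta functions of arcs with
constrained contact orders. The second \cite[5.8--5.15]{glm} counts the arcs
along which $f$ and $g^N$ cancel, using jets on weighted deformations to the
normal cone. Both depend on the change of variable formula.

We prove the same theorem, in the same ring and with the same bound, and we
replace both computations by one elementary fact, Lemma \ref{euclid}. On a
variety with a normal crossings boundary, any Laurent monomial becomes a morphism
to $\PP^1$ after some blow-ups of intersections of two boundary divisors. These
blow-ups subdivide the cones attached to the strata, but they do not alter the
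punctured normal bundles. Applied to the leading term of $f$, the lemma gives the
iterated cycles. Applied to $f/g^N$, it resolves $f+g^N$, and the two terms of
the convolution appear as the two parts into which the hypersurface $f/g^N=-1$
cuts a stratum. From \cite{glm} we take only the definitions and the existence of
the additive map $\cS_g$, without which the theorem cannot be stated. After that,
we need no change of variable formula, no auxiliary zeta function and no
deformation space.

Several ingredients have earlier sources. The punctured normal bundles, the
statement of Theorem \ref{iter}, the idea of compactifying these bundles to prove
it, and the comparison of the orders of $f$ and $g^N$ on each cone are all from
\cite{glm}. Principalization by blow-ups of codimension two is classical, see
\cite{goward}. Invariance of nearby fibers under subdivision is used by Katz and
Stapledon \cite{ks} and by Steenbrink \cite{sttor}, and a logarithmic treatment
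of the motivic Milnor fiber is given in \cite{cfp}. The use of the bounded Euler
characteristic to discard polyhedra comes from Hrushovski and Kazhdan \cite{hk}
and Nicaise and Payne \cite{np}. The closest other approach to the theorem that
we know is due to Fichou and Yin \cite{fy}, following L\^e \cite{le}. They obtain
a local formula over $\CC$, for large exponents and for more general polynomials
in $f$ and $g$. Their argument avoids resolution, but it rests on the
model-theoretic integration theory of \cite{hk}. For functions of separate
variables the theorem reduces to the motivic Thom--Sebastiani formula of
\cite{ts} and \cite{looi}, which has recently been proved for motivic sheaves in
\cite{ds}.

\medskip

Section \ref{gr} fixes the Grothendieck rings and the Euler characteristic.
Section \ref{mvc} recalls motivic nearby cycles and proves the lemma on blow-ups.
The lemma is applied to iterated cycles in section \ref{ivc}, and to the sum of
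two functions in section \ref{cmr}, where the main result is Theorem \ref{MT}.

\section{Grothendieck rings and polyhedra}\label{gr}

\subsection{}\label{rings}
All varieties are defined over a field $k$ of characteristic zero. We use the
rings of \cite[\S 2]{glm}. Fix a variety $S$ and an integer $r\geq 0$. An
\emph{object} of weight ${\mathbf n}\in\NN_{>0}^r$ over $S$ is a variety $V$ with
a good $\GM^r$-action, an invariant morphism to $S$, and a morphism
$\bu:V\to\GM^r$ satisfying $\bu(\lambda x)=\lambda^{\mathbf n}\bu(x)$. Good means
that each orbit lies in an affine open set, which is automatic for smooth $V$
\cite{sumi}. The classes $[V,\bu]$ are subject to three relations:
\begin{enumerate}
\item[-] they are additive with respect to invariant closed subvarieties;
\item[-] they do not change if the action is reparametrized by
$\lambda\mapsto\lambda^{\mathbf m}$, with ${\mathbf m}\in\NN_{>0}^r$;
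\item[-] an affine bundle of rank $s$ over $V$, with a fiberwise affine lift of
the action, has class $\LL^s[V,\bu]$, where $\LL$ is the class of $\AA^1$.
\end{enumerate}
Inverting $\LL$ gives the ring $\cM^{\GM^r}_{S\times\GM^r}$, which we abbreviate
to $\cM^r_S$.

For $F$ closed in $S$, the group $\cM^r_F$ is a direct summand of $\cM^r_S$, and
we say that its elements are \emph{supported on} $F$. An identity holds
\emph{over} $F$ if it holds after restriction to $F$. For $M$ in $\cM^r_S$, we
write $\GM\times M\in\cM_S^{r+1}$ for its product with the object
$(\GM,{\rm id})$.

The next lemma will take care of all comparisons between actions.

\begin{lem}\label{torsor}
Let $V\to E$ be a torsor under a split torus $G$, where $E$ is a smooth variety
with a morphism to $S$. Let $\bu:V\to\GM^r$ be equivariant for a homomorphism
$\theta:G\to\GM^r$. Suppose that two $\GM^r$-actions on $V$ commute with $G$,
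differ by a homomorphism $\GM^r\to G$, and make $(V,\bu)$ an object of the same
weight. Then they define the same class.
\end{lem}

\begin{proof}
Since the weights agree, the homomorphism takes values in the identity component
$G'\simeq\GM^s$ of $\ker\theta$. The two actions therefore induce the same object
$(V/G',\bu)$. For either action, $V$ is the complement of the coordinate
hyperplanes in a sum of $s$ equivariant line bundles on $V/G'$. So its class is
$(\LL-1)^s[V/G',\bu]$.
\end{proof}

In particular, when $\theta$ is surjective, $(V,\bu)$ has a \emph{canonical
class}. It is computed with any homomorphism $\GM^r\to G$ that makes $(V,\bu)$ an
object, since two of these can be reparametrized to have equal weights.

\subsection{The bounded Euler characteristic}\label{euler}
On finite Boolean combinations of closed convex polyhedra in $\RR^n$ there is a
unique additive function $\chi$ equal to $1$ on every non-empty closed convex
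polyhedron, cf.\ \cite[\S 2.2]{np}. Explicitly, $\chi(Q)$ is the Euler
characteristic with compact supports of $Q\cap\{\sum|x_i|\leq R\}$ for $R\gg0$.
By uniqueness, $\chi$ is invariant under injective affine maps, and
$\chi(\RR\times Q)=\chi(Q)$. For a non-empty, relatively open convex polyhedron
$Q\subset\RR^n_{>0}$ we have
\begin{equation}\label{cell}
\chi(Q)=\begin{cases}(-1)^{\dim Q}&\text{if $Q$ is bounded,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case the truncation is the union of two open cells of
consecutive dimensions.

\section{Motivic nearby cycles and blowing up}\label{mvc}

\subsection{The nearby cycle morphism}\label{def}
Let $g$ be a function on a variety $X$, with zero locus $X_0(g)$. Let $(Z,\bu)$
be an object over $X$ such that $Z$ is smooth of pure dimension $d$ and proper
over $X\times\GM^r$. Let $\cX_n$ be the variety of $n$-jets $\varphi$ on $Z$ for
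which $g(\varphi(t))$ has order $n$. We map it to $\GM^{r}\times\GM$ by
$\bu(\varphi(0))$ and the leading coefficient of $g(\varphi(t))$, and we let the
last factor $\GM$ act by rescaling $t$. The \emph{nearby cycle morphism} is the
$\ZZ[\LL^{\pm1}]$-linear map $\cS_g:\cM^r_X\to\cM^{r+1}_{X_0(g)}$ such that, for
all such $Z$,
\begin{equation}\label{zeta}
\cS_g([Z,\bu])=-\lim_{T\to\infty}\sum_{n\geq1}[\cX_n]\,\LL^{-nd}\,T^n .
\end{equation}
The limit is the linear operation that sends a product of $m$ factors of the form
$\LL^eT^i/(1-\LL^eT^i)$, with $i>0$, to $(-1)^m$. This morphism is constructed in
\cite[3.9, 3.12]{glm}; see also \cite{bittner}. We use it for $r=0$ and $r=1$.
When $X$ is smooth of pure dimension $d$, one puts
\[
\cS_g=\cS_g([X]),\qquad \cS_g^\phi=(-1)^{d-1}\bigl(\cS_g-\GM\times[X_0(g)]\bigr).
\]

The classes $[Z,\bu]$ above generate $\cM^r_X$, by equivariant compactification
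and resolution \cite{sumi}, \cite{bm}, applied to the fiber $\bu^{-1}(1)$ with
its action of a finite group of roots of unity. So the following properties can
be read off from (\ref{zeta}).
\begin{enumerate}
\item[(a)] $\cS_g$ commutes with restriction to open subsets of $X$.
\item[(b)] If $M$ is supported on a closed set $F$, then
$\cS_g(M)=\cS_{g|_F}(M)$. This class is supported on $F$, and it is zero if
$g|_F=0$.
\item[(c)] $\cS_g(\GM\times M)=\GM\times\cS_g(M)$.
\end{enumerate}
For (c), note that the $n$-jets of $\GM$ form an affine bundle of rank $n$ over
$\GM$.

\subsection{Boundaries and leading terms}\label{bdry}
A \emph{boundary} on a smooth variety $Y$ is a finite family $(E_i)_{i\in A}$ of
smooth divisors, not necessarily connected, whose sum is reduced with normal
crossings. Let $U$ be its complement. For $I\subset A$ put
$E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. We
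only consider those $I$ for which $E_I^\circ$ is non-empty, and we refer to both
$I$ and $E_I^\circ$ as a \emph{stratum}. A stratum has a cone
$\sigma_I=\RR^I_{>0}$ and a $\GM^I$-torsor $U_I\to E_I^\circ$. The torsor is the
fiber product over $E_I^\circ$ of the normal bundles $\nu_i$ of the $E_i$,
$i\in I$, with their zero sections removed. Local equations $z_i$ of the $E_i$
give fiber coordinates $w_i=dz_i$ on it.

A \emph{monomial} is a rational function $u$ whose divisor has the form
$\sum N_i(u)E_i$. Near a point of $E_I^\circ$ we have
$u=v\prod_{i\in I}z_i^{N_i(u)}$ with $v$ a unit. The \emph{leading term} and the
\emph{order} of $u$ are
\[
u_I=v|_{E_I^\circ}\prod_{i\in I}w_i^{N_i(u)}:U_I\longrightarrow\GM,
\qquad
\ell_u(x)=\sum_{i\in I}N_i(u)\,x_i\quad(x\in\RR^I).
\]
The leading term is independent of the $z_i$ and multiplicative in $u$. The torus
$\GM^I$ acts on it through the character $\ell_u$.

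We write $\chi_I(\cdots)$ for the value of $\chi$ on the subset of $\sigma_I$
defined by the conditions in parentheses. In all sums below, terms with
coefficient zero are omitted.

The following statement is the formula of Denef and Loeser \cite{barc} in the
easy case of a function that is already a monomial, with the boundary removed as
in \cite[3.8]{glm}. We include the proof, which is our only further use of jets.

\begin{prop}\label{snc}
Let $(Z,\bu)$ be as in \ref{def}. Suppose that $Z$ has a $\GM^r$-stable boundary
for which $g$ is a monomial. Then
\begin{equation}\label{sncf}
\cS_g([U,\bu])=\sum_I\chi_I(\ell_g=1)\,[U_I,\bu,g_I],
\end{equation}
where the last factor $\GM$ acts through the diagonal of $\GM^I$.
\end{prop}

\begin{proof}
Put $C=\{i\mid N_i(g)>0\}$. By (\ref{cell}),
\begin{equation}\label{coef}
\chi_I(\ell_g=1)=\begin{cases}(-1)^{|I|-1}&\text{if }\emptyset\neq I\subset C,\\
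0&\text{otherwise.}\end{cases}
\end{equation}
Suppose first that $C=A$, so that $\cS_g([U,\bu])=\cS_g([Z,\bu])$ by (b). A jet
$\varphi$ in $\cX_n$ has its origin in some $E_I^\circ$, and its contact orders
${\mathbf k}\in\NN_{>0}^I$ with the $E_i$ satisfy $\ell_g({\mathbf k})=n$. The
leading coefficients of the $z_i(\varphi)$ define a point of $U_I$. Choosing the
remaining coefficients of $t,\dots,t^n$ in turn shows that the jets with given
${\mathbf k}$ form a tower of equivariant affine bundles over $U_I$, of total
rank $nd-\sum k_i$. Rescaling $t$ acts on $U_I$ through the cocharacter
${\mathbf k}$, which we may replace by the diagonal by Lemma \ref{torsor}. The
series in (\ref{zeta}) is therefore
\[
\sum_{I\neq\emptyset}[U_I,\bu,g_I]\prod_{i\in I}
\frac{\LL^{-1}T^{N_i(g)}}{1-\LL^{-1}T^{N_i(g)}},
\]
and (\ref{sncf}) follows.

In general, apply this case to each $E_K$ with $K\subset A\setminus C$, equipped
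with the boundary $(E_j\cap E_K)_{j\in C}$, and add the results with signs
$(-1)^{|K|}$. On both sides, inclusion--exclusion removes exactly the points
lying over $\bigcup_{i\notin C}E_i$.
\end{proof}

We come to the main tool. The blow-up of the intersection of two boundary
divisors has a natural boundary, formed by the exceptional divisor and the strict
transforms. Its complement is still $U$, and monomials remain monomials. A primed
index $I'$ will always denote a stratum of the blown-up variety.

\begin{lem}\label{euclid}
Let $\rho$ be a monomial on a smooth variety $Y$ with boundary. There is a
composition $Y'\to Y$ of such blow-ups with the following properties.
\begin{enumerate}
\item[(1)] The function $\rho$ extends to a morphism $Y'\to\PP^1$. On each cone
$\sigma_{I'}$ the form $\ell_\rho$ is everywhere positive, everywhere zero or
everywhere negative, and accordingly $\rho$ maps $E_{I'}^\circ$ to $0$, into
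$\GM$ or to $\infty$.
\item[(2)] Each stratum $I'$ lies above a single stratum $I$. There is an
isomorphism $U_{I'}\simeq U_I$ over $Y$, equivariant for an embedding
$\GM^{I'}\to\GM^I$, which identifies $u_{I'}$ with $u_I$ for every monomial $u$.
\item[(3)] The induced linear embeddings $\RR^{I'}\to\RR^I$ respect the forms
$\ell_u$, and the cones $\sigma_{I'}$, for $I'$ above $I$, form a partition of
$\sigma_I$.
\end{enumerate}
If a torus acts on $Y$ and preserves the boundary, then it acts on $Y'$ and the
isomorphisms in {\rm (2)} are equivariant.
\end{lem}

\begin{proof}
Properties (2) and (3) are stable under composition, so we check them for one
blow-up, with center $E_1\cap E_2$. Nothing changes above $E_I^\circ$ unless $I$
contains $1$ and $2$. In that case there are three strata above $E_I^\circ$, on
which $z_2/z_1$ is respectively zero, invertible and infinite. By symmetry it is
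enough to treat the first two, which lie in the chart with coordinates $z_1$ and
$z_2/z_1$. For both of them, the leading terms of $z_1$, of $z_2/z_1$ and of the
$z_i$ with $i\in I\setminus\{1,2\}$ identify $U_{I'}$, locally on $E_I^\circ$,
with $E_I^\circ\times\GM^{I}$. By multiplicativity, so do the leading terms of
the $z_i$, $i\in I$. Matching these with the coordinates $w_i$ defines
$U_{I'}\simeq U_I$. If $z_i$ is multiplied by a unit $v$, both coordinates are
multiplied by $v|_{E_I^\circ}$. So the isomorphism is canonical, hence global and
compatible with group actions on $Y$, and it preserves leading terms by
construction. The embedding of tori is given by the orders of the $z_i$. The
three cones become the parts $x_2>x_1$, $x_2=x_1$ and $x_2<x_1$ of $\sigma_I$.

For (1), put $c_i=N_i(\rho)$. Call a pair $(i,j)$ \emph{bad} if $E_i$ meets $E_j$
and $c_i>0>c_j$, and call $c_i-c_j$ its gap. Blow up a bad pair of maximal gap,
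say $(1,2)$. This separates $E_1$ from $E_2$, and the exceptional divisor $E_0$
has $c_0=c_1+c_2$, so $c_2<c_0<c_1$. If a new pair $(0,j)$ is bad, then $(1,j)$
was bad with a larger gap. If a new pair $(i,0)$ is bad, then $(i,2)$ was bad
with a larger gap. Thus one pair of maximal gap disappears and only smaller gaps
are created, so after finitely many steps no bad pair is left. Then the $c_i$
belonging to any one stratum are all $\geq0$ or all $\leq0$, which gives (1).
\end{proof}

\section{Iterated vanishing cycles}\label{ivc}

\subsection{}\label{setup}
From now on $X$ is smooth of pure dimension $d$, and $f$ and $g$ are functions on
$X$ with nowhere dense zero loci. Put $X_0=X_0(f)\cap X_0(g)$ and
$U=X\setminus X_0(fg)$, so that
\begin{equation}\label{split}
[X]=[U]+[X_0(f)]+[X_0(g)\setminus X_0].
\end{equation}
Let $h:Y\to X$ be a log-resolution of $X_0(fg)$. This means that $Y$ is smooth,
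$h$ is proper and is an isomorphism over $U$, and the irreducible components
$E_i$, $i\in A$, of $h^{-1}(X_0(fg))$ form a boundary. Then $f$ and $g$ are
monomials on $Y$. Put $C=\{i\mid N_i(g)>0\}$, and note that $N_i(f)>0$ for
$i\notin C$.

We call $I$ \emph{mixed} if it meets both $C$ and $A\setminus C$. The symbols
$[U_I,f_I]$, $[U_I,g_I]$ and $[U_I,f_I,g_I]$ denote the canonical classes given
by Lemma \ref{torsor}. The last one is defined whenever $\ell_f$ and $\ell_g$ are
linearly independent on $\RR^I$, in particular for mixed $I$.

\begin{theorem}\label{iter}
In $\cM^2_{X_0}$ we have
\begin{equation}
\cS_g(\cS_f)=\sum_{I\ {\rm mixed}}(-1)^{|I|}\,[U_I,f_I,g_I].
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{split}), (b) and Proposition \ref{snc}, the class $\cS_f$ differs from
\[
\sum_{\emptyset\neq K\subset A\setminus C}(-1)^{|K|-1}[U_K,f_K]
\]
by a class supported on $X_0(g)$, and $\cS_g$ kills such classes. So it suffices
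to show that, for each of these $K$,
\begin{equation}\label{oneK}
\cS_g([U_K,f_K])=\sum_{\substack{I=K\sqcup J\\ \emptyset\neq J\subset C}}
(-1)^{|J|-1}\,[U_I,f_I,g_I].
\end{equation}

Let $P$ be the fiber product over $E_K$ of the $\PP^1$-bundles
$\PP(\nu_i\oplus\cO)$, $i\in K$. It is proper over $X$, and the diagonal
$\GM$-action on $U_K$ extends to it. The complement of $U_K$ is a boundary,
formed by the divisors $w_i=0$ and $w_i=\infty$ for $i\in K$ and by the preimages
of the $E_j$ for $j\notin K$. Near a point of $E_I^\circ$, with $I=K\sqcup J$,
write $f=v\prod_{i\in I}z_i^{N_i(f)}$. Then
\[
f_K=v|_{E_K}\prod_{i\in K}w_i^{N_i(f)}\prod_{j\in J}z_j^{N_j(f)} .
\]
So $f_K$ is a monomial on $P$. So is $g$, because $K\cap C=\emptyset$.

Above $E_I^\circ$ there are $3^{|K|}$ strata of $P$, as each $w_i$ is zero,
invertible or infinite. As in the proof of Lemma \ref{euclid}, the leading terms
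of the functions $w_i$ ($i\in K$) and $z_j$ ($j\in J$) canonically identify the
torsor of each of these strata with $U_I$. The leading terms of $f_K$ and $g$
become $f_I$ and $g_I$. Both the structure torus of the stratum and the group
$\GM$ acting on $P$ act on $U_I$ through $\GM^I$. The orders of the same
functions identify the $3^{|K|}$ cones with the cells into which the signs of the
$x_i$, $i\in K$, divide $\RR^K\times\RR^J_{>0}$.

Now apply Lemma \ref{euclid} to $P$ and $\rho=f_K$, and let
$Z=\rho^{-1}(\GM)\subset P'$. Since $P'$ is proper over $X\times\PP^1$, the
smooth object $(Z,\rho)$ is proper over $X\times\GM$. Its strata are those strata
of $P'$ on whose cones $\ell_\rho$ vanishes, and the complement of its boundary
is $U_K$. Apply Proposition \ref{snc} to $Z$. Every term lying above $E_I^\circ$
is a multiple of the canonical class $[U_I,f_I,g_I]$, because $\GM^2$ acts on it
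through $\GM^I$. By additivity of $\chi$, the coefficients of these terms add up
to $\chi(Q)$, where
\[
Q=\{x\in\RR^K\times\RR^J_{>0}\mid\ell_f(x)=0,\ \ell_g(x)=1\}.
\]
The form $\ell_g$ involves no $x_i$ with $i\in K$, while the equation $\ell_f=0$
can be solved for one of them. Hence
$Q\simeq\RR^{|K|-1}\times(\sigma_J\cap\{\ell_g=1\})$, and
$\chi(Q)=\chi_J(\ell_g=1)$. With (\ref{coef}) this gives (\ref{oneK}).
\end{proof}

\section{Convolution and the main theorem}\label{cmr}

\subsection{Convolution}
The linear map $\Psi_\Sigma:\cM^2_S\to\cM^1_S$ of \cite[5.1]{glm} is given, on an
object $(V,a,b)$ reparametrized to have weight $(n,n)$, by
\begin{equation}\label{psi}
\Psi_\Sigma([V,a,b])=-[V_{a+b\neq0},\,a+b]+[V_{a+b=0}\times\GM,\,\pr_2].
\end{equation}
Here $\GM$ acts on $V$ through the diagonal of $\GM^2$, and on the extra factor
with weight $n$. As in \cite[5.2]{glm}, for $M$ in $\cM^1_S$ one has
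\begin{equation}\label{unit}
\Psi_\Sigma(\GM\times M)=M.
\end{equation}
Indeed, let $M=[W,b]$ and $V=\GM\times W$. The second variety in (\ref{psi}) is
$W\times\GM$. The map $(a,y)\mapsto(y,a+b(y))$ embeds the first variety in it, as
the complement of the graph of $b$.

We keep the notation of \ref{setup} and compute the nearby cycles of a sum.

\begin{prop}\label{sum}
Suppose that $N_i(f)\neq N_i(g)$ for every $i\in A$. Then, over $X_0$,
\begin{equation}\label{sumf}
\begin{split}
\cS_{f+g}([U])=\sum_I\Bigl(&\chi_I(1=\ell_f<\ell_g)\,[U_I,f_I]
+\chi_I(1=\ell_g<\ell_f)\,[U_I,g_I]\\
&-\chi_I(\ell_f=\ell_g=1)\,\Psi_\Sigma([U_I,f_I,g_I])\Bigr).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{euclid} to $Y$ and $\rho=f/g$, and put
$H=\rho^{-1}(-1)\subset Y'$.

We first show that $H$ can be added to the boundary. It meets only those strata
$I'$ on whose cones $\ell_f=\ell_g$. Let $I'\neq\emptyset$ be one of them, lying
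above $I$. The pull-back of $\rho|_{E_{I'}^\circ}$ to $U_{I'}\simeq U_I$ is
$f_I/g_I$. The torus $\GM^I$ acts on this invertible function through the
character $\ell_f-\ell_g$, which is non-zero on $\RR^I$ by hypothesis. As $k$ has
characteristic zero, $f_I/g_I$ has no critical point, and so neither has
$\rho|_{E_{I'}^\circ}$. Thus $H$ is smooth and transverse to the strata at every
point of the boundary. The critical points of $\rho$ on $H$ therefore form a
closed subset of $Y'$ contained in $U$. Its image in $X$ is closed and does not
meet $X_0(fg)$, so by (a) we may delete it.

Now add $H$ to the boundary of $Y'$. The function
\[
f+g=g\,(1+\rho)=f\,(1+\rho^{-1})
\]
is a monomial for the enlarged boundary, with multiplicity one along $H$. By (b)
we have $\cS_{f+g}([U])=\cS_{f+g}([U\setminus H])$, and Proposition \ref{snc}
computes this class. The terms lying over $U$ vanish over $X_0$. We group the
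others according to the stratum $I'\neq\emptyset$ of the original boundary of
$Y'$ over which they lie. Let $I$ be the stratum of $Y$ below $I'$.

Suppose that $\ell_f<\ell_g$ on $\sigma_{I'}$. Then $1+\rho^{-1}$ is a unit equal
to $1$ along $E_{I'}^\circ$, so $f+g$ has the same order and leading term as $f$.
The contribution is $\chi_{I'}(\ell_f=1)[U_I,f_I]$. In the same way, if
$\ell_g<\ell_f$ on $\sigma_{I'}$, the contribution is
$\chi_{I'}(\ell_g=1)[U_I,g_I]$.

Suppose that $\ell_f=\ell_g$ on $\sigma_{I'}$. Then $f$, $g$ and $f+g$ have the
same positive multiplicity along each divisor indexed by $I'$. Put
$\varepsilon=(-1)^{|I'|-1}=\chi_{I'}(\ell_f=1)$. The divisor $H$ cuts
$E_{I'}^\circ$ into two parts.
\begin{enumerate}
\item[-] The part off $H$ has coefficient $\varepsilon$. Its torsor is
$\{f_I+g_I\neq0\}\subset U_I$, and the leading term of $f+g$ is $f_I+g_I$.
\item[-] The part on $H$ has coefficient $-\varepsilon$. Its torsor consists of
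the pairs formed by a point of $\{f_I+g_I=0\}\subset U_I$ and a non-zero normal
vector $\xi$ to $H$. The leading term of $f+g$ is $g_I\,d\rho(\xi)$. Using it as
a coordinate in place of $\xi$ turns the torsor into $\{f_I+g_I=0\}\times\GM$ and
the leading term into $\pr_2$.
\end{enumerate}
These are the two varieties in (\ref{psi}), and it remains to compare the
actions. By Lemma \ref{torsor} we may let $\GM$ act on both torsors through the
diagonal cocharacter $\delta$ of $\GM^{I'}\subset\GM^I$, leaving $\xi$ fixed. It
then acts on the coordinate $\pr_2$ with weight
$n=\ell_f(\delta)=\ell_g(\delta)>0$. The forms $\ell_f$ and $\ell_g$ on $\RR^I$
are distinct and take the same non-zero value at $\delta$, so they are linearly
independent. Hence $m\delta=\delta_1+\delta_2$ for some $m>0$ and some
cocharacters $\delta_1\in\ker\ell_g$ and $\delta_2\in\ker\ell_f$ of $\GM^I$. The
pair $(\delta_1,\delta_2)$ makes $(U_I,f_I,g_I)$ an object of weight $(mn,mn)$,
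on which the diagonal of $\GM^2$ acts through $m\delta$. So the contribution of
$I'$ is $-\chi_{I'}(\ell_f=1)\,\Psi_\Sigma([U_I,f_I,g_I])$.

For fixed $I$, the cones $\sigma_{I'}$ of the three kinds partition respectively
the subsets $\ell_f<\ell_g$, $\ell_g<\ell_f$ and $\ell_f=\ell_g$ of $\sigma_I$.
Additivity of $\chi$ gives (\ref{sumf}).
\end{proof}

\subsection{}
Following \cite[3.3]{glm}, let $\gamma((f),(g))$ be the infimum, over all
log-resolutions $h$ of $X_0(fg)$, of $\sup_{i\in C}N_i(f)/N_i(g)$. That
definition, like \ref{setup}, requires the zero loci to be nowhere dense. For a
closed point $x$ of $X_0$, the number $\gamma_x((f),(g))$ is defined in the same
way, using only the $i\in C$ with $x\in h(E_i)$. Write $i_1^*$ and $i_2^*$ for
restriction to $X_0$ from $X_0(f)$ and from $X_0(f+g^N)$.

\begin{theorem}[Guibert--Loeser--Merle]\label{MT}
Let $f$ and $g$ be functions on a smooth variety $X$ of pure dimension $d$, and
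let $N>\gamma((f),(g))$ be a positive integer. Then
\begin{equation}\label{mt}
i_1^*\cS_f^\phi-i_2^*\cS^\phi_{f+g^N}
=\Psi_\Sigma\bigl(\cS_{g^N}(\cS_f^\phi)\bigr)
\end{equation}
in $\cM^{\GM}_{(X_0(f)\cap X_0(g))\times\GM}$.
\end{theorem}

\begin{proof}
Choose $h$ such that $N_i(f)<N\,N_i(g)$ for all $i\in C$, and from now on write
$g$ in place of $g^N$. Then
\begin{equation}\label{signs}
N_i(f)<N_i(g)\ \text{ for }i\in C,\qquad
N_i(f)>N_i(g)=0\ \text{ for }i\notin C.
\end{equation}
By Propositions \ref{snc} and \ref{sum}, the class $\cS_f([U])-\cS_{f+g}([U])$ is
equal over $X_0$ to
\[
\begin{split}
\sum_I\Bigl(&\chi_I(\ell_g\leq\ell_f=1)\,[U_I,f_I]
-\chi_I(1=\ell_g<\ell_f)\,[U_I,g_I]\\
&+\chi_I(\ell_f=\ell_g=1)\,\Psi_\Sigma([U_I,f_I,g_I])\Bigr).
\end{split}
\]
If $I\cap C=\emptyset$, then $U_I$ has no point over $X_0$. If
$\emptyset\neq I\subset C$, then $\ell_f<\ell_g$ on $\sigma_I$ and the three
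polyhedra are empty. Let $I$ be mixed. By (\ref{signs}), $\ell_f-\ell_g$ takes
both signs on $\sigma_I$, and all coefficients of $\ell_f+\ell_g$ are positive.
We evaluate the three coefficients by (\ref{cell}).
\begin{enumerate}
\item[-] The first polyhedron is the disjoint union of two bounded open cells, of
dimensions $|I|-1$ and $|I|-2$. It gives $0$.
\item[-] The second is relatively open, and it is unbounded because any $x_i$
with $i\notin C$ can be increased at will. It gives $0$.
\item[-] The third is a bounded open cell of dimension $|I|-2$. It gives
$(-1)^{|I|}$.
\end{enumerate}
Comparing with Theorem \ref{iter}, we obtain over $X_0$
\[
\cS_f([U])-\cS_{f+g}([U])=\Psi_\Sigma(\cS_g(\cS_f)).
\]

Now consider the other two terms of (\ref{split}). By (b), the maps $\cS_f$ and
$\cS_{f+g}$ agree on $[X_0(g)\setminus X_0]$, and they send $[X_0(f)]$ to $0$ and
to $\cS_g([X_0(f)])$ respectively. By (c) and (\ref{unit}), this last class is
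$\Psi_\Sigma(\cS_g(\GM\times[X_0(f)]))$. Hence, over $X_0$,
\[
\cS_f-\cS_{f+g}=\Psi_\Sigma\bigl(\cS_g(\cS_f-\GM\times[X_0(f)])\bigr).
\]
The classes $[X_0(f)]$ and $[X_0(f+g)]$ agree over $X_0$, so multiplying by
$(-1)^{d-1}$ gives (\ref{mt}).
\end{proof}

The local form, from which Steenbrink's conjecture is derived in
\cite[\S 6]{glm}, follows at once.

\begin{cor}
Let $x$ be a closed point of $X_0$. Then {\rm (\ref{mt})} holds over $x$ for
every $N>\gamma_x((f),(g))$.
\end{cor}

\begin{proof}
Choose $h$ such that $N_i(f)<N\,N_i(g)$ for all $i\in C$ with $x\in h(E_i)$. By
(a), we may delete from $X$ those closed sets $h(E_i)$ that do not contain $x$.
Theorem \ref{MT} then applies.
\end{proof}

\end{document}
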